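\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\normalfont(\roman*)}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\e{\epsilon}
\def\FOP{\mathrm{FOP}}
\def\NFOP{\mathrm{NFOP}}
\def\VC{\mathrm{VC}}
\def\At{\mathrm{At}}
\def\Span{\mathrm{Span}}
\def\calB{\mathcal{B}}
\def\calL{\mathcal{L}}
\def\calQ{\mathcal{Q}}

\begin{document}

\title[Arithmetic regularity for $\NFOP_2$ sets]{A short proof of the arithmetic regularity lemma for $\NFOP_2$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
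We give a short proof of the theorem of Terry and Wolf that a subset of $\F_p^n$ without the functional order property is close to a union of atoms of a high-rank quadratic factor, with the irregular atoms confined to a small proportion of the linear atoms. We obtain the full statement, in which the error is an arbitrary function of the quadratic complexity and the bound on that complexity is independent of the rank. The only external results used are the inverse theorem for the $U^3$ norm and Ramsey's theorem for graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the structure theorem of Terry and Wolf \cite{TW} for subsets of $\F_p^n$ satisfying a ternary form of stability. We first recall the background informally. We then state the theorem and compare our argument with earlier ones.

\subsection{Stability and arithmetic regularity}

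By Green's arithmetic regularity lemma \cite{Green05}, every subset of $\F_p^n$ is Fourier uniform on most cosets of some subspace of bounded codimension. More is true of sets that omit a fixed pattern. Terry and Wolf \cite{TW19} showed that a stable set, meaning one whose sum graph has no large half-graph, has density near $0$ or $1$ on every coset of such a subspace. This was extended to all finite groups by Conant, Pillay and Terry \cite{CPT}, and with polynomial bounds by Conant \cite{Conant}. For sets of bounded $\VC$-dimension, Alon, Fox and Zhao \cite{AFZ} reached the same conclusion on most cosets.

Both results have counterparts in which cosets are replaced by joint level sets of linear and quadratic forms. A set of bounded $\VC_2$-dimension has density near $0$ or $1$ on most of these level sets \cite{TWvc}. The role of stability is played by the absence of the functional order property, which forces the exceptional level sets into a few cosets of a subspace \cite{TW}. This last result is our subject.

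\subsection{Main result}

Throughout, $p$ is an odd prime and $G=\F_p^n$. We write $[k]=\{1,\dots,k\}$ and $\N=\{0,1,\dots\}$. A \emph{growth function} is an increasing function $\R^+\to\R^+$.

\begin{definition}[Functional order property \cite{TW}]\label{def:fop}
A set $A\subseteq G$ \emph{has $k$-$\FOP_2$} if one can choose $y_i,z_j\in G$ for $i,j\in[k]$, and $x^F_s\in G$ for $s\in[k]$ and $F:[k]^2\to[k]$, so that $x^F_s+y_i+z_j\in A$ exactly when $j\leq F(s,i)$. Otherwise $A$ is \emph{$k$-$\NFOP_2$}.
\end{definition}

\begin{definition}[Quadratic factor]
A \emph{quadratic factor} $\calB=(\calL,\calQ)$ of \emph{complexity} $(\ell,q)$ consists of linearly independent vectors $\calL=(w_1,\dots,w_\ell)$ in $G$ and symmetric $n\times n$ matrices $\calQ=(M_1,\dots,M_q)$ over $\F_p$. The joint level sets of the forms $w_s^Tx$, of the forms $x^TM_sx$, and of both families together are the \emph{atoms} of $\calL$, $\calQ$ and $\calB$, respectively. These collections are denoted by $\At(\calL)$, $\At(\calQ)$ and $\At(\calB)$. The \emph{rank} of $\calB$ is the least rank of a non-trivial linear combination of $M_1,\dots,M_q$, and is $\infty$ if $q=0$.
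\end{definition}

\begin{theorem}[Arithmetic regularity for $\NFOP_2$ sets {\cite[Theorem 1.19]{TW}}]\label{thm:main}
Given an odd prime $p$, an integer $k\geq1$, an increasing function $\psi:\N\to\R^+$ and a growth function $\omega$, there are constants $D_0=D_0(p,k,\psi)$ and $D_1=D_1(p,k,\psi,\omega)$ with the following property.

For every $n\geq 1$ and every $k$-$\NFOP_2$ set $A\subseteq G=\F_p^n$, one can find a quadratic factor $\calB=(\calL,\calQ)$ of some complexity $(\ell,q)$ and a set $\Sigma\subseteq\At(\calL)$ satisfying
\begin{enumerate}
\item $1\leq\ell\leq D_1$ and $0\leq q\leq D_0$;
\item the rank of $\calB$ is at least $\omega(\ell+q)$;
\item $|\Sigma|\leq p^{-\psi(q)}|\At(\calL)|$;
\item whenever $L\in\At(\calL)\setminus\Sigma$ and $Q\in\At(\calQ)$, the density of $A$ on $L\cap Q$ lies in $[0,p^{-\psi(q)})\cup(1-p^{-\psi(q)},1]$;
\item $|A\Delta Y|\leq p^{-\psi(q)}|G|$ for some union $Y$ of atoms of $\calB$.
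\end{enumerate}
\end{theorem}

In \cite{TW} a factor with $q=0$ is assigned rank $n$, and $n$ is assumed to be large. That version follows on taking $n\geq\omega(D_1)$.

\subsection{Connections to earlier work}

The simplest earlier proof we know of is the one in the current version of \cite{TW}, together with its companion \cite{TWvc}. We keep its three-step outline and replace the argument for each step.

\emph{Step 1: approximate $A$ by a union of atoms.} In \cite{TW} this is done by quoting the structure theorem for bounded $\VC_2$-dimension. Its proof in \cite{TWvc} combines the strong quadratic regularity lemma with a theory of local $U^3$ semi-norms. A later proof by Sheats and Terry \cite{ST} also works with a local $U^3$ norm. We count the forbidden pattern once, over the whole group, so that the ordinary $U^3$ norm and a single energy increment suffice. The principle that a missing pattern forces densities to be near $0$ or $1$ appears in work of Lov\'asz and Szegedy \cite{LS}, and in higher arity in work of Chernikov and Towsner \cite{CT}. Our count uses the classical convexity argument for complete tripartite hypergraphs \cite{Erdos}. The energy increment and rank reduction are standard arguments of Green and Tao (see \cite{Green07}).

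\emph{Step 2: show that the labels of these atoms form an almost stable set.} The idea of turning a half-graph of labels into $\FOP_2$ by prescribing values of bilinear forms is taken from \cite[Section 4.2]{TW}. There the configuration is found using a counting lemma for the local semi-norms. We find it by a union bound.

\emph{Step 3: show that an almost stable set is nearly a union of cosets.} This occupies most of \cite[Section 5]{TW}. Half-graphs are converted into trees, a weak regularity lemma is proved by induction on the height of the tree, and that lemma is iterated along a chain of factors before trees are counted a second time. We use one short induction on popular differences instead, in the manner of Szemer\'edi's cube lemma \cite{Sz}.

The closest precedent for our third step is the work of Conant \cite{Conant}. He too builds a half-graph inductively, for a relation comparing two translates of the set, and then applies Ramsey's theorem. His argument assumes exact stability, translates by the whole group, and uses $\e$-nets and Haussler's packing lemma. Ours allows an exceptional set, translates only within a subspace, and needs no $\VC$-theory. Passing from approximate stabilizers to unions of cosets is an idea from \cite{AFZ}. Almost stable subsets of finite groups have also been treated model theoretically by Gir\'on \cite{Giron}.

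We quote two results: the $U^3$ inverse theorem, on which the original proof also rests, and Ramsey's theorem. No result of \cite{TW} or \cite{TWvc} is assumed.

\medskip

\textbf{Structure of the paper.} Section \ref{sec:prelim} fixes notation and proves an equidistribution estimate. Steps 1 and 2 are carried out in Sections \ref{sec:approx} and \ref{sec:sufficient}. In Section \ref{sec:proof} we state the result of Step 3, deduce Theorem \ref{thm:main} from it, and then prove it.

\section{Preliminaries}\label{sec:prelim}

We collect here our conventions and the standard facts from quadratic Fourier analysis that we need.

\subsection{Notation}

We write $\E$ for a uniform average, $\mu(X)$ for the density of a set $X$ in its ambient group, and $e(t)=\exp(2\pi\sqrt{-1}\,t/p)$ for $t\in\F_p$. All constants may depend on $p$, and none depends on $n$.

Fix $k\geq1$, and put $N=k^k+2k$ and $K=k^{k+2}$. We shall consider $N$-tuples of elements $x_f,y_i,z_j\in G$, indexed by functions $f:[k]\to[k]$ and by $i,j\in[k]$, subject to the $K$ conditions
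\begin{equation}\label{eq:pattern}
x_f+y_i+z_j\in A\iff j\leq f(i).
\end{equation}
If such a tuple exists then $A$ has $k$-$\FOP_2$, since we may take $x^F_s=x_{F(s,\cdot)}$ in Definition \ref{def:fop}. This form of the property appears in \cite[Section 3.1]{TW} and \cite{ACT}.

\subsection{Linear and quadratic factors}

Given a quadratic factor $\calB$ of complexity $(\ell,q)$, define
\[
\lambda(x)=(w_s^Tx)_{s\in[\ell]},\qquad \beta(x,y)=(x^TM_sy)_{s\in[q]},\qquad \pi(x)=(\lambda(x),\beta(x,x)).
\]
We call $\pi(x)$ the \emph{label} of $x$. It lies in $\Gamma=\F_p^\ell\times\F_p^q$, and the atoms of $\calB$ are the sets $B(a)=\pi^{-1}(a)$ for $a\in\Gamma$. We identify $\F_p^q$ with the subspace $V=\{0\}\times\F_p^q$ of $\Gamma$, so that
\begin{equation}\label{eq:sum}
\pi(x+y+z)=\pi(x)+\pi(y)+\pi(z)+2\beta(x,y)+2\beta(x,z)+2\beta(y,z).
\end{equation}

A \emph{cell} in $G^d$ is the set of tuples $v=(v_1,\dots,v_d)$ obtained by prescribing the values of all $\lambda(v_i)$ and all $\beta(v_i,v_j)$ with $i\leq j$. There are $T_d=p^{d\ell+d(d+1)q/2}$ ways to prescribe these values.

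\begin{lemma}[Equidistribution]\label{lem:equi}
Let $\calB$ have rank at least $r>0$, and let $\Omega\subseteq G^d$ be a cell which prescribes the label $a$ for $v_1$. Then
\begin{enumerate}
\item $|\mu(\Omega)-T_d^{-1}|\leq p^{-r/2}$;
\item $\big|\mu(\{v\in\Omega:v_1\in W\})-|\Gamma|T_d^{-1}\mu(W\cap B(a))\big|\leq p^{-r/2}$ for every $W\subseteq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be symmetric of rank at least $r$, and let $\phi,\phi'$ be functions bounded in modulus by $1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:bilinear}
|\E_{x,y}\phi(x)\phi'(y)e(x^TMy)|\leq\big(\E_{y,y'}|\E_xe(x^TM(y-y'))|\big)^{1/2}\leq p^{-r/2}.
\end{equation}
It follows that $|\E_xe(x^TMx+u^Tx)|\leq p^{-r/2}$ for all $u\in G$: substitute $x+y$ for $x$ and apply \eqref{eq:bilinear} to $2M$.

Now expand the scalar equations defining $\Omega$ using $1_{t=0}=\E_{\xi\in\F_p}e(\xi t)$. For (i), expand all of them and put $\phi=1$. For (ii), expand only those involving one of $v_2,\dots,v_d$, and put $\phi=1_{W\cap B(a)}$. In both cases the zero frequency contributes the stated main term. It therefore suffices to bound by $p^{-r/2}$ the modulus of
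\[
\E_v\,\phi(v_1)\,e\Big(\sum_iu_i^Tv_i+\sum_{i\leq j}v_i^TM_{ij}v_j\Big),
\]
where the $u_i\in\Span(\calL)$ and $M_{ij}\in\Span(\calQ)$ are not all zero, and where $u_1$ and $M_{11}$ vanish in case (ii).

If $M_{ij}\neq0$ for some $i<j$, fix the variables other than $v_i,v_j$ and apply \eqref{eq:bilinear}. Otherwise the average is a product of one-variable averages, one of which is $\E_xe(x^TM_{ii}x+u_i^Tx)$ with $(M_{ii},u_i)\neq(0,0)$. This is zero if $M_{ii}=0$, and has modulus at most $p^{-r/2}$ if not.
\end{proof}

The cells in $G^1$ are the atoms. So if $\calB$ has rank at least $2(\ell+q)+2$, then
\begin{equation}\label{eq:atoms}
\tfrac12p^{-\ell-q}\leq\mu(B(a))\leq2p^{-\ell-q}\quad\text{for all }a\in\Gamma.
\end{equation}

\subsection{The $U^3$ norm}

The $U^3$ norm of $u:G\to\R$ is given by
\[
\|u\|_{U^3}^8=\E_{x_0,x_1,y_0,y_1,z_0,z_1}\prod_{s,i,j\in\{0,1\}}u(x_s+y_i+z_j).
\]
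If $\phi_1,\phi_2,\phi_3$ are bounded in modulus by $1$, then three applications of Cauchy--Schwarz, each removing one $\phi_i$, give
\begin{equation}\label{eq:gcs}
|\E_{x,y,z}u(x+y+z)\phi_1(y,z)\phi_2(x,z)\phi_3(x,y)|\leq\|u\|_{U^3}.
\end{equation}
The following theorem is due to Green and Tao \cite{GT}. For all odd $p$ it is also a special case of the main result of \cite{TZ}.

\begin{theorem}[Inverse theorem for the $U^3$ norm]\label{thm:inverse}
For every $\eta>0$ there is $c=c(p,\eta)>0$ such that if $u:G\to[-1,1]$ satisfies $\|u\|_{U^3}\geq\eta$, then $|\E_xu(x)e(x^TMx+w^Tx)|\geq c$ for some symmetric matrix $M$ and some $w\in G$.
\end{theorem}

\section{Approximating $\NFOP_2$ sets by unions of atoms}\label{sec:approx}

In this section we approximate an $\NFOP_2$ set by a union of atoms, with an error that is fixed in advance. The point is that any $[0,1]$-valued function close to $1_A$ in the $U^3$ norm must be nearly $\{0,1\}$-valued.

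\begin{lemma}[Global counting]\label{lem:count}
If $A\subseteq G$ is $k$-$\NFOP_2$, then every $g:G\to[0,1]$ satisfies
\[
\big(\E\min(g,1-g)\big)^K\leq K\|1_A-g\|_{U^3}.
\]
\end{lemma}

\begin{proof}
Put $g_{fij}=g$ if $j\leq f(i)$ and $g_{fij}=1-g$ otherwise, and let
\[
\Lambda(g)=\E\prod_{f,i,j}g_{fij}(x_f+y_i+z_j),
\]
where the average is over $G^N$. No tuple satisfies \eqref{eq:pattern}, so $\Lambda(1_A)=0$. Replace $g$ by $1_A$ in the $K$ factors one at a time. When we treat the factor indexed by $(f,i,j)$, each of the other factors omits one of the variables $x_f,y_i,z_j$. Fixing the remaining variables and applying \eqref{eq:gcs}, we see that the average changes by at most $\|1_A-g\|_{U^3}$. Hence $\Lambda(g)\leq K\|1_A-g\|_{U^3}$.

On the other hand, each $g_{fij}$ is at least $m=\min(g,1-g)$, so
\[
\Lambda(g)\geq\E\prod_{f,i,j}m(x_f+y_i+z_j)=\E_{(y_i),(z_j)}\Big(\E_x\prod_{i,j}m(x+y_i+z_j)\Big)^{k^k}.
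\]
Applying Jensen's inequality, and then treating the $y_i$ and the $z_j$ in the same way, we obtain
\[
\Lambda(g)\geq\Big(\E\prod_{i,j}m(x+y_i+z_j)\Big)^{k^k}\geq\Big(\E\prod_jm(x+y+z_j)\Big)^{k^{k+1}}\geq(\E m)^K.\qedhere
\]
\end{proof}

\begin{proposition}[Approximation by atoms]\label{prop:approx}
For every $\e>0$ and every growth function $\rho$ there is $D=D(p,k,\e,\rho)$ with the following property. If $A\subseteq G$ is $k$-$\NFOP_2$, then there are a quadratic factor of complexity $(\ell,q)$ and rank at least $\rho(\ell+q)$, with $\ell\geq1$ and $\ell+q\leq D$, and a union $Y$ of its atoms such that $\mu(A\Delta Y)\leq\e$.
\end{proposition}

\begin{proof}
Start with any factor of complexity $(1,0)$. Given the current factor, let $g(x)$ be the density of $A$ on the atom containing $x$, and let $Y=\{x:g(x)>1/2\}$. Then $\mu(A\Delta Y)=\E\min(g,1-g)$. If this exceeds $\e$, then $\|1_A-g\|_{U^3}\geq\e^K/K$ by Lemma \ref{lem:count}. Theorem \ref{thm:inverse} now gives $\chi(x)=e(x^TMx+w^Tx)$ with $|\E(1_A-g)\chi|\geq c$, where $c=c(p,\e^K/K)$.

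Add $M$ to $\calQ$, and add $w$ to $\calL$ unless it is already in the span. Let $g'$ be the new density function. Since $\chi$ is constant on the new atoms, $c\leq|\E(g'-g)\chi|$, and so
\[
\E(g')^2-\E g^2=\E(g'-g)^2\geq c^2.
\]
Thus after at most $c^{-2}$ steps we have $\mu(A\Delta Y)\leq\e$. Fix this $Y$.

Suppose now that a non-trivial combination $M$ of the matrices in $\calQ$ has rank less than $\rho(\ell+q)$. Delete from $\calQ$ one matrix that occurs in $M$ with non-zero coefficient, and add fewer than $\rho(\ell+q)$ vectors to $\calL$ so that its span contains the rows of $M$. As $M$ is symmetric, $Mx$ determines $x^TMx$. The deleted form is therefore constant on the new atoms, and $Y$ is still a union of atoms. This operation decreases $q$, so after at most $c^{-2}$ repetitions the rank condition holds. The final complexity is bounded in terms of $c$ and $\rho$.
\end{proof}

\begin{remark}
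The proof of Lemma \ref{lem:count} applies to any forbidden tripartite pattern, with $K$ equal to the number of triples. Hence Proposition \ref{prop:approx} also holds for sets of bounded $\VC_2$-dimension, which recovers the structure theorem of \cite{TWvc}.
\end{remark}

\section{A sufficient condition for $k$-$\FOP_2$}\label{sec:sufficient}

We next show that a half-graph among the labels yields $k$-$\FOP_2$, provided that one of its sides lies in $V$ and that it avoids the atoms on which $A$ is badly approximated. We state this in the contrapositive, using the following terminology.

\begin{definition}[Stability along a subspace]\label{def:stable}
Let $\Gamma$ be a finite vector space over $\F_p$, let $V\leqslant\Gamma$, and let $S,E\subseteq\Gamma$. We call $S$ \emph{$k$-stable along $V$ outside $E$} if there are no $a_1,\dots,a_k\in\Gamma$ and $b_1,\dots,b_k\in V$ such that for all $i,j\in[k]$,
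\begin{equation}\label{eq:half}
a_j+b_i\notin E\qquad\text{and}\qquad(a_j+b_i\in S\iff j\leq i).
\end{equation}
\end{definition}

Put $\rho_0(x)=2N^2x+2\log_p(8K)$, and note that $\rho_0(x)\geq2x+2$ for $x\geq1$.

\begin{proposition}[The labels are almost stable]\label{prop:lift}
Let $A\subseteq G$ be $k$-$\NFOP_2$. Let $\calB$ be a quadratic factor of complexity $(\ell,q)$ and rank at least $\rho_0(\ell+q)$, with $\pi$, $\Gamma$ and $V$ as in Section \ref{sec:prelim}. Then every $S\subseteq\Gamma$ is $k$-stable along $V$ outside some set $E$ with $\mu(E)\leq2K\mu(A\Delta\pi^{-1}(S))$.
\end{proposition}

\begin{proof}
Let $W=A\Delta\pi^{-1}(S)$ and
\[
E=\Big\{a\in\Gamma:\mu(W\cap B(a))>\frac1{2K|\Gamma|}\Big\}.
\]
Summing over $a\in E$ gives $\mu(E)\leq2K\mu(W)$. Assume that $a_j\in\Gamma$ and $b_i\in V$ satisfy \eqref{eq:half}. Let $\Omega\subseteq G^N$ be the cell in the variables $x_f,y_i,z_j$ given by
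\[
\pi(x_f)=\pi(y_i)=0,\qquad\pi(z_j)=a_j,\qquad2\beta(x_f,y_i)=b_{f(i)},
\]
with $\beta$ vanishing on all other pairs of distinct variables. By \eqref{eq:sum}, on $\Omega$ we have $\pi(x_f+y_i+z_j)=a_j+b_{f(i)}$, and this label lies in $S$ exactly when $j\leq f(i)$. So a tuple in $\Omega$ satisfies \eqref{eq:pattern} as soon as all $K$ sums $x_f+y_i+z_j$ avoid $W$.

Write $T=T_N\leq p^{N^2(\ell+q)}$. By the choice of $\rho_0$, the errors in Lemma \ref{lem:equi} are at most $1/(8KT)$. In particular $\mu(\Omega)\geq7/(8T)$. Now fix $(f,i,j)$, replace the variable $z_j$ by $x_f+y_i+z_j$, and list this new variable first. This is a linear bijection of $G^N$. Since $\lambda$ is linear and $\beta$ is bilinear and symmetric, it maps $\Omega$ into a single cell, whose first label is $a_j+b_{f(i)}\notin E$. By Lemma \ref{lem:equi}(ii), the tuples in $\Omega$ with $x_f+y_i+z_j\in W$ have density at most
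\[
\frac1{2KT}+\frac1{8KT}=\frac5{8KT}
\]
in $G^N$. These $K$ sets of tuples have total density at most $5/(8T)$, so they do not cover $\Omega$. Hence some tuple satisfies \eqref{eq:pattern}, contrary to the hypothesis on $A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The last ingredient is a regularity lemma for sets satisfying Definition \ref{def:stable}. It takes the place of the generalized stable regularity lemma of \cite[Section 5]{TW}. Its constants do not depend on the codimension of $V$ in $\Gamma$, and this is what makes $D_0$ independent of $\omega$.

\begin{theorem}[Stable regularity along a subspace]\label{thm:stable}
For every non-increasing function $\delta:\N\to(0,1]$ there are $D_0=D_0(p,k,\delta)\in\N$ and $\e_0=\e_0(p,k,\delta)>0$ with the following property.

Let $V\leqslant\Gamma$ be finite vector spaces over $\F_p$, and let $S\subseteq\Gamma$ be $k$-stable along $V$ outside a set $E$ with $\mu(E)\leq\e_0$. Then there are a subspace $H\leqslant V$, of codimension $q\leq D_0$ in $V$, and a union $S'$ of cosets of $H$ in $\Gamma$ such that $\mu(S\Delta S')\leq\delta(q)$.
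\end{theorem}

\subsection{Reduction to Theorem \ref{thm:stable}}

We first deduce the main theorem. The subspace $H$ tells us which quadratic forms to keep.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta(m)=\frac16p^{-m-2\psi(m)}$, and take $D_0$ and $\e_0$ from Theorem \ref{thm:stable}. They depend only on $p$, $k$ and $\psi$. Put $\e=\min\{\e_0/(2K),\delta(D_0)\}$ and $\rho=\omega+\rho_0$, and let $D_1=D(p,k,\e,\rho)$ be given by Proposition \ref{prop:approx}.

That proposition provides a factor $\calB_0=(\calL,\calQ_0)$ of complexity $(\ell,q_0)$ and rank at least $\rho(\ell+q_0)$, with $1\leq\ell\leq D_1$, and a set $S\subseteq\Gamma$ with $\mu(A\Delta\pi^{-1}(S))\leq\e$. Here $\pi$, $\Gamma$ and $V$ refer to $\calB_0$. By Proposition \ref{prop:lift}, $S$ is $k$-stable along $V$ outside a set of density at most $\e_0$. Let $H$, $q$ and $S'$ be given by Theorem \ref{thm:stable}.

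Write $\calQ_0=(M_1,\dots,M_{q_0})$. Choose a basis $\xi^1,\dots,\xi^q\in\F_p^{q_0}$ for the annihilator of $H$ in $V$, and set
\[
\calQ=\Big(\sum_s\xi^1_sM_s,\ \dots,\ \sum_s\xi^q_sM_s\Big),\qquad\calB=(\calL,\calQ).
\]
A non-trivial combination of $\calQ$ is a non-trivial combination of $\calQ_0$, so $\calB$ has rank at least $\rho(\ell+q_0)\geq\rho(\ell+q)$. This gives (i) and (ii), and shows that \eqref{eq:atoms} applies to both $\calB_0$ and $\calB$.

The atoms of $\calB$ are the preimages under $\pi$ of the cosets of $H$, so $Y=\pi^{-1}(S')$ is a union of them. By \eqref{eq:atoms} for $\calB_0$,
\begin{equation}\label{eq:final}
\mu(A\Delta Y)\leq\e+2\mu(S\Delta S')\leq3\delta(q)=\tfrac12p^{-q-2\psi(q)},
\end{equation}
which gives (v).

Let $\Sigma$ consist of those $L\in\At(\calL)$ that contain an atom of $\calB$ on which $A\Delta Y$ has density at least $p^{-\psi(q)}$. Each atom of $\calB$ is contained in $Y$ or disjoint from it, so (iv) holds. Finally, \eqref{eq:atoms} for $\calB$ shows that $\mu(A\Delta Y)\geq\frac12|\Sigma|p^{-\ell-q-\psi(q)}$. Comparing with \eqref{eq:final} yields $|\Sigma|\leq p^{\ell-\psi(q)}$, which is (iii).
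\end{proof}

\subsection{A stable regularity lemma via popular differences}

It remains to prove Theorem \ref{thm:stable}. For $S\subseteq\Gamma$ and $h\in V$, define
\[
S_h=\{a\in\Gamma:a\notin S\text{ and }a+h\in S\}.
\]
We first observe that if $S_h$ is small for many $h$, then $S$ is close to a union of cosets.

\begin{lemma}[From almost-periods to cosets]\label{lem:periods}
Suppose that $0\in P=-P\subseteq V$, that $|P|\geq p^{-m}|V|$, and that $\mu(S_h)\leq\eta$ for all $h\in P$. Then $H=\Span(P)$ has codimension at most $m$ in $V$, and $\mu(S\Delta S')\leq6p^m\eta$ for some union $S'$ of cosets of $H$.
\end{lemma}

\begin{proof}
The first assertion holds because $|H|\geq|P|$. Write $h\in H$ as a sum of as few elements of $P$ as possible, say $r$ of them, with partial sums $s_0=0,s_1,\dots,s_r=h$. The subsets $s_0+P,s_3+P,s_6+P,\dots$ of $V$ are disjoint, since otherwise three or more consecutive terms could be replaced by two. Hence $r\leq3p^m$. Since $S_{u+v}\subseteq S_u\cup(S_v-u)$ for all $u,v\in V$, we get $\mu(S_h)\leq3p^m\eta$.

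Let $\sigma_C$ be the density of $S$ on a coset $C\in\Gamma/H$, and let $S'$ be the union of the cosets with $\sigma_C>1/2$. Then
\[
\mu(S\Delta S')=\E_C\min(\sigma_C,1-\sigma_C)\leq2\,\E_C\,\sigma_C(1-\sigma_C)=2\,\E_{h\in H}\,\mu(S_h)\leq6p^m\eta.\qedhere
\]
\end{proof}

If $S$ is not close to a union of cosets, then every large set of popular differences contains an $h$ for which $S_h$ is large. We use such an $h$ to lengthen a half-graph. Because $h$ is popular, we may shift any of the existing vertices $b_i$ by $h$ without disturbing what has been built. Because $S_h$ never contains both $a$ and $a+h$, these shifts can be chosen so that a new vertex is adjacent to none of the old $b_i$.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $R=4^k$. Starting from $c_0=1$, define
\[
m_t=\lceil\log_p(2/c_t^2)\rceil,\qquad\eta_t=\frac{\delta(m_t)}{6p^{m_t}},\qquad c_{t+1}=\frac{c_t^2\eta_t}{2^{t+2}}.
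\]
Put $D_0=\max_{t<R}m_t$ and $\e_0=c_R/(4R^2)$. Let $S$ and $E$ be as in the statement, and assume that no suitable $H$ and $S'$ exist.

We claim that for each $0\leq t\leq R$ there are $b_0,\dots,b_t\in V$ and $h_1,\dots,h_t\in V$, and a set $X\subseteq\Gamma^t$ with $\mu(X)\geq c_t$, such that every $(a_1,\dots,a_t)\in X$ satisfies
\begin{equation}\label{eq:ladder}
a_s+b_i\in S_{h_s}\iff s\leq i\qquad(1\leq s\leq t,\ 0\leq i\leq t).
\end{equation}
For $t=0$, take $b_0=0$ and let $X$ be the one-point space $\Gamma^0$.

Suppose the claim holds for some $t<R$. Let $V$ act on $\Gamma^t$ by adding the same element to every coordinate. The average $\E_{h\in V}\,\mu(X\cap(X-h))$ is the mean square of the density of $X$ on the orbits, so it is at least $c_t^2$. Hence the set
\[
P=\{h\in V:\mu(X\cap(X-h))\geq c_t^2/2\}
\]
has size at least $\frac12c_t^2|V|\geq p^{-m_t}|V|$. It is symmetric and contains $0$. If $\mu(S_h)\leq\eta_t$ for all $h\in P$, then Lemma \ref{lem:periods} gives $H$ of codimension $q\leq m_t$ and $S'$ with $\mu(S\Delta S')\leq\delta(m_t)\leq\delta(q)$, contrary to our assumption. So we may fix $h\in P$ with $\mu(S_h)>\eta_t$.

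No two elements of $S_h$ differ by $h$. Thus for each $a\in S_h-b_t$ we can choose
\[
b_i'\in\{b_i,b_i+h\}\quad\text{with}\quad a+b_i'\notin S_h\qquad(0\leq i\leq t).
\]
By the pigeonhole principle, a single choice of $(b_0',\dots,b_t')$ works for all $a$ in some set $Z\subseteq S_h-b_t$ with $\mu(Z)\geq2^{-t-1}\eta_t$. Put
\[
b_{t+1}'=b_t,\qquad h_{t+1}=h,\qquad X'=(X\cap(X-h))\times Z.
\]
Then $\mu(X')\geq c_{t+1}$. We check \eqref{eq:ladder} for $b_0',\dots,b_{t+1}'$ and $(a_1,\dots,a_{t+1})\in X'$.
\begin{itemize}
\item If $s,i\leq t$, then $a_s+b_i'$ is either $a_s+b_i$ or $(a_s+h)+b_i$. Both $(a_1,\dots,a_t)$ and its translate by $h$ lie in $X$, so $a_s+b_i'\in S_{h_s}$ exactly when $s\leq i$.
\item If $s\leq t$ and $i=t+1$, then $a_s+b_{t+1}'=a_s+b_t\in S_{h_s}$.
\item If $s=t+1$, then $a_s\in Z$. So $a_s+b_i'\notin S_h$ for $i\leq t$, while $a_s+b_{t+1}'=a_s+b_t\in S_h$.
\end{itemize}
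This proves the claim.

Now take $t=R$. For a uniformly random tuple in $\Gamma^R$, each of the $2R^2$ points $a_s+b_i$ and $a_s+h_s+b_i$, with $s,i\in[R]$, lies in $E$ with probability at most $\e_0$. Since $2R^2\e_0<c_R$, we may fix a tuple in $X$ for which none of them does.

By \eqref{eq:ladder}, if $s\leq i$ then $a_s+b_i\notin S$ and $a_s+h_s+b_i\in S$. Color a pair $i<s$ in $[R]$ red if $a_s+h_s+b_i\notin S$, and blue otherwise. For a blue pair, \eqref{eq:ladder} forces $a_s+b_i\in S$. By Ramsey's theorem in the form given in \cite{ES}, every $2$-coloring of the pairs from a set of size at least $\binom{2k}{k}$ has a monochromatic subset of size $k+1$. Let $u(0)<\dots<u(k)$ be such a subset of $[R]$. Then for all $i,j\in[k]$,
\begin{align*}
(a_{u(j)}+h_{u(j)})+b_{u(i)}\in S&\iff j\leq i&&\text{if the color is red,}\\
a_{u(k+1-j)}+b_{u(k-i)}\in S&\iff j\leq i&&\text{if the color is blue.}
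\end{align*}
All these sums avoid $E$, and every $b_i$ lies in $V$. In either case we have a configuration satisfying \eqref{eq:half}, which contradicts the stability of $S$.
\end{proof}

\end{document}
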